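\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{\textbf{A sharp lower bound on the number of spanning forests of triangle-free graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
Write $F(G)$ for the number of spanning forests of a graph $G$. Wu, Lu and Dong recently found the supremum of $F(G)^{1/n}$ over $r$-regular graphs on $n$ vertices. It is approached by graphs of large girth. We find the opposite extreme for triangle-free graphs: if $G$ has no triangle and has minimum degree at least $r\geq2$, then
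\[
F(G)^{1/n}\geq F(K_{r,r})^{1/(2r)},
\]
with equality only for disjoint unions of copies of $K_{r,r}$. The same holds when each edge is given an arbitrary common positive weight. We also prove a forest analogue of the Upper Matching Conjecture for large graphs. If $n$ is large and divisible by $2r$, then this disjoint union has the fewest $k$-edge forests among triangle-free $r$-regular graphs on $n$ vertices, simultaneously for all $k$.

\section{Introduction}

All graphs below are finite, simple and undirected. For a graph $G$ on $n$ vertices, $d_G(v)$ is the degree of a vertex $v$ and $N_G(v)$ is its set of neighbors. For $S\subseteq V(G)$, the graph $G-S$ is obtained by deleting $S$. The complete bipartite graph with parts of sizes $a$ and $b$ is $K_{a,b}$. When $2r$ divides $n$, we write $H_{r,n}$ for the disjoint union of $n/(2r)$ copies of $K_{r,r}$.

We identify a spanning forest of $G$ with its edge set. Let $\mathcal F(G)$ be the set of spanning forests, and let $f_k(G)$ count those with $k$ edges. Put
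\[
F(G;\beta)=\sum_{k\geq0}f_k(G)\beta^k,\qquad F(G)=F(G;1).
\]
Up to normalization, $F(G;\beta)$ is the Tutte polynomial at $(1+1/\beta,1)$. It is also the partition function of the arboreal gas.

The extreme values of $F(G)^{1/n}$ on regular graphs have been studied in \cite{BC22,BC23,BCL,XX}. The upper extreme was conjectured by Bencs and Csikv\'ari \cite{BC23} and established by Wu, Lu and Dong.

\begin{theorem}[\cite{WLD}]\label{thm:upper}
If $r\geq3$ and $G$ is $r$-regular with $n$ vertices, then
\[
F(G)^{1/n}\leq\frac{(r-1)^{r-1}}{(r^2-2r-1)^{r/2-1}}.
\]
\end{theorem}

Graphs whose girth tends to infinity approach this bound \cite{BC22}. In many counting problems the regular tree lies at one end of the range and $K_{r,r}$ at the other. Results of the second kind go back to Kahn \cite{Kahn} and to Galvin and Tetali \cite{GT} for bipartite graphs. The reverse Sidorenko inequality of Sah, Sawhney, Stoner and Zhao extends them to triangle-free graphs. We recall what it says about the Potts partition function $Z^{\rm P}_G(q,w)=\sum_{A\subseteq E(G)}q^{k(A)}w^{|A|}$, where $k(A)$ is the number of components of $(V(G),A)$.

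\begin{theorem}[\cite{SSSZ}]\label{thm:sssz}
Let $G$ be a triangle-free $r$-regular graph on $n$ vertices. For every positive integer $q$ and every $w\geq-1$,
\[
Z^{\rm P}_G(q,w)^{1/n}\leq Z^{\rm P}_{K_{r,r}}(q,w)^{1/(2r)}.
\]
\end{theorem}

Forests arise as the limit $F(G;\beta)=\lim_{q\to0}q^{-n}Z^{\rm P}_G(q,\beta q)$. The entropy and H\"older arguments behind the results above need an actual set of $q$ colors, so they do not reach this limit. Our first theorem shows that $K_{r,r}$ is still extremal there, but with the inequality reversed.

\begin{theorem}\label{thm:main}
Let $r\geq2$ and $\beta>0$, and let $G$ be a triangle-free graph on $n$ vertices with minimum degree at least $r$. Then
\begin{equation}\label{eq:main}
F(G;\beta)^{1/n}\geq F(K_{r,r};\beta)^{1/(2r)},
\end{equation}
with equality if and only if every component of $G$ is $K_{r,r}$. If $G$ is $r$-regular and exactly $s$ of its vertices lie in components other than $K_{r,r}$, then
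\begin{equation}\label{eq:stab}
F(G;\beta)\geq e^{\theta(\beta)s}\,F(K_{r,r};\beta)^{n/(2r)},
\qquad
\theta(\beta)=\frac1{40}\left(\frac{\beta}{1+r\beta}\right)^4 .
\end{equation}
\end{theorem}

\begin{remark}[The range of the exponential constant]
Let $r\geq3$. Theorems \ref{thm:upper} and \ref{thm:main} show that every triangle-free $r$-regular graph satisfies
\[
F(K_{r,r})^{1/(2r)}\leq F(G)^{1/n}\leq\frac{(r-1)^{r-1}}{(r^2-2r-1)^{r/2-1}},
\]
and neither constant can be improved. For $r=3$ the constants are $328^{1/6}\approx2.626$ and $2\sqrt2\approx2.828$. Triangles must be excluded, because $F(K_4)^{1/4}=38^{1/4}\approx2.483$.
\end{remark}

The Upper Matching Conjecture asserts that $H_{r,n}$ has the most matchings of each size among $r$-regular graphs on $n$ vertices. Davies, Jenssen and Perkins \cite{DJP} proved it for large $n$. Our second theorem is the corresponding statement for forests.

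\begin{theorem}\label{thm:coef}
For every $r\geq2$ there is an $n_0$ with the following property. Let $n\geq n_0$ be divisible by $2r$, and let $G$ be a triangle-free $r$-regular graph on $n$ vertices. Then
\[
f_k(G)\geq f_k(H_{r,n})\qquad\text{for every }k\geq0 .
\]
If $G\not\cong H_{r,n}$, the inequality is strict for $4\leq k\leq n-n/(2r)$.
\end{theorem}

The proof of Theorem \ref{thm:main} writes $\ln F(G;\beta)$ in terms of the lifetime of a loop-erased random walk that may also take back its last step. We then show that $K_{r,r}$ makes this lifetime stochastically smallest, from every starting vertex.

Several ingredients have earlier sources. The description of random trees by loop-erased walks is due to Wilson \cite{Wilson}. Lyons \cite{Lyons} used return probabilities to study the logarithm of the number of spanning trees. The forest polynomial with vertex weights in \eqref{eq:Z} is a multivariate form of polynomials used in \cite{WLD} and by Bencs, Borb\'enyi and Csikv\'ari \cite{BBC}. The strategy of passing from a stability estimate such as \eqref{eq:stab} to individual coefficients comes from \cite{DJP,DJPR}.

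Section 2 sets up the walk and proves the comparison of lifetimes. Theorems \ref{thm:main} and \ref{thm:coef} are proved in Sections 3 and 4, and Section 5 lists what remains open.

\section{Preliminaries}

We begin with a recurrence for forests with prescribed roots. Let $J$ be a graph with edge weights $W_e$, and give each forest the product of its edge weights. For a nonempty set $R\subseteq V(J)$, let $Z_R$ be the total weight of the spanning forests in which the vertices of $R$ lie in distinct components. For $u\in V(J)$ and $p\in R$, let $Z_R(u,p)$ be the weight of those among them in which $u$ is connected to $p$. When $Z_R\neq0$, put $\pi_R(u,p)=Z_R(u,p)/Z_R$. For $u\in R$, this ratio is $1$ if $u=p$ and $0$ otherwise.

\begin{lemma}\label{lem:rec}
Let $u\notin R$ and $R'=R\cup\{u\}$. Suppose that $Z_{R'}\neq0$, and put
\[
A_p=\sum_{w\in N_J(u)}W_{uw}\,\pi_{R'}(w,p)\qquad(p\in R).
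\]
Then
\begin{equation}\label{eq:rec}
Z_R(u,p)=Z_{R'}A_p,\qquad Z_R=Z_{R'}\Big(1+\sum_{p\in R}A_p\Big).
\end{equation}
\end{lemma}

\begin{proof}
In a forest counted by $Z_R(u,p)$, remove the first edge $uw$ of the path from $u$ to $p$. The component of $u$ now avoids $R$, and $w$ is still connected to $p$. Conversely, adding $uw$ to a forest counted by $Z_{R'}(w,p)$ gives a forest counted by $Z_R(u,p)$ in which that path starts with $uw$. This proves the first identity. The remaining forests counted by $Z_R$ are those in which the component of $u$ avoids $R$, and their total weight is $Z_{R'}$.
\end{proof}

A zero-free disc follows at once. Discs of this kind are known in much greater generality from the work of Sokal \cite{Sokal}.

\begin{lemma}\label{lem:zero}
If $G$ has maximum degree at most $r$, then $F(G;\beta)\neq0$ for all complex $\beta$ with $|\beta|\leq1/(2r)$.
\end{lemma}

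\begin{proof}
Give every edge the weight $\beta$. We show by downward induction on $|R|$ that $Z_R\neq0$ and that $\sum_{p\in R}|\pi_R(u,p)|\leq1$ for all $u$. This is clear for $R=V(G)$, where $Z_R=1$. For $u\notin R$, the induction hypothesis gives $\sum_p|A_p|\leq r|\beta|\leq1/2$. Thus $|1+\sum_pA_p|\geq1/2$, and both claims follow from \eqref{eq:rec}. Finally, $F(G;\beta)=Z_{\{v\}}$ for any vertex $v$.
\end{proof}

For the rest of this section, fix $\beta>0$ and write $x_v=1+\beta d_G(v)$.

\begin{defi}
The backtracking walk of $G$ from $v$ is the following Markov chain on paths, started at the one-vertex path $(v)$. Suppose that the current path is $(v_1,\ldots,v_t)$, with end $u=v_t$.
\begin{itemize}
\item[\rm(i)] With probability $1/x_u$, the end $u$ is deleted.
\item[\rm(ii)] Each neighbor $w$ of $u$ is chosen with probability $\beta/x_u$. If $w$ is not on the path, it is appended. If $w=v_j$, the path is shortened to $(v_1,\ldots,v_j)$.
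\end{itemize}
The lifetime $\tau(G,v)$ is the number of steps until the path is empty.
\end{defi}

Whenever a step leaves a nonempty path, \emph{the new end is adjacent to the old end}. This will be important in Lemma \ref{lem:dom}.

For vertex weights $\mathbf h=(h_u)_{u\in V(G)}$, define
\begin{equation}\label{eq:Z}
Z_G(\mathbf h)=\sum_{A\in\mathcal F(G)}\beta^{|A|}
\prod_{T\text{ component of }(V(G),A)}\Big(1+\sum_{u\in V(T)}h_u\Big).
\end{equation}
For $0<z\leq1$, let $\mathbf h(z)$ be the vector with entries $h_u=x_u(1/z-1)$.

\begin{lemma}\label{lem:walk}
The lifetime $\tau(G,v)$ is almost surely finite. For $0<z\leq1$,
\begin{equation}\label{eq:pgf}
\EE\,z^{\tau(G,v)}=\frac{\partial\ln Z_G}{\partial h_v}\big(\mathbf h(z)\big).
\end{equation}
\end{lemma}

\begin{proof}
Consider first a graph $J$ with nonnegative edge weights, a nonempty root set $R$, and a vertex $u\notin R$. Run the following process from $(u)$. At the current end $y$, choose deletion with weight $1$, or a neighbor $w$ with weight $W_{yw}$. If $w\in R$, stop with outcome $w$. Otherwise update the path as in the definition above, and stop if it becomes empty. We claim that the process stops almost surely, and that each outcome $p\in R$ has probability $\pi_R(u,p)$.

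We use induction on $|V(J)\setminus R|$. Divide the process into rounds, a new round starting at each visit to the state $(u)$. Suppose that a round begins by appending $w$. The part of the path after $u$ then evolves as the process from $w$ with root set $R'=R\cup\{u\}$, which stops almost surely by induction. If it has outcome $u$, or if its path becomes empty, we are back at $(u)$. Otherwise we stop with an outcome in $R$.

Put $D=1+\sum_wW_{uw}$. By the induction hypothesis, a round ends with the empty path with probability $1/D$, and with outcome $p$ with probability $A_p/D$. In all other cases an independent new round begins. Hence the process stops almost surely, and outcome $p$ has probability $A_p/(1+\sum_{p'}A_{p'})$. By \eqref{eq:rec}, this equals $\pi_R(u,p)$, which proves the claim. The probability of ending with the empty path is then $Z_{R'}/Z_R$.

Now let $J$ consist of $G$, with all edge weights $\beta$, and a new vertex $o$ joined to each $y\in V(G)$ by an edge of weight $h_y=x_y(1/z-1)$. Take $R=\{o\}$ and $u=v$. At every step, $o$ is chosen with probability $h_y/(x_y+h_y)=1-z$. Given that it is not chosen, the step is a step of the backtracking walk. Taking $z=1$ shows that the lifetime is finite, and in general
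\[
\EE\,z^{\tau(G,v)}=Z_{\{o,v\}}/Z_{\{o\}} .
\]
A forest of $J$ is a forest of $G$ together with at most one edge from each of its components to $o$. Therefore $Z_{\{o\}}=Z_G(\mathbf h)$. Forbidding such an edge for the component of $v$ replaces its factor in \eqref{eq:Z} by $1$, so $Z_{\{o,v\}}=\partial Z_G/\partial h_v$.
\end{proof}

Suppose that $d_G(v)>0$. Let $\sigma(G,v)$ be the number of steps until the walk first returns to the state $(v)$, conditioned on the first step not being a deletion. Then $\sigma(G,v)\geq2$. The empty path can be reached only from $(v)$, so
\begin{equation}\label{eq:renewal}
\tau(G,v)\ \overset{d}{=}\ 1+\sigma^{(1)}+\cdots+\sigma^{(L)},
\qquad
\PP(L\geq i)=\Big(1-\frac1{1+\beta d_G(v)}\Big)^{i},
\end{equation}
where $L$ and the copies $\sigma^{(i)}$ of $\sigma(G,v)$ are independent. If $d_G(v)=0$, then $\tau(G,v)=1$.

For $x\geq1$ and a continuous function $g$ on $[0,1]$ with $0\leq g(z)\leq z^2$, put
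\[
\Psi(x,g)=\ln x-\int_0^1\frac{(x-1)g(z)}{x-(x-1)g(z)}\,\frac{dz}{z}.
\]

\begin{lemma}\label{lem:formula}
Suppose that $G$ has $n$ vertices, none of them isolated, and let $g_v(z)=\EE\,z^{\sigma(G,v)}$. Then
\[
\ln F(G;\beta)=\sum_{v\in V(G)}\Psi(x_v,g_v).
\]
\end{lemma}

\begin{proof}
Let
\[
\Phi(z)=z^nZ_G(\mathbf h(z))
=\sum_{A\in\mathcal F(G)}(\beta z)^{|A|}\prod_T\Big(z+(1-z)\sum_{u\in V(T)}x_u\Big).
\]
This polynomial is positive on $[0,1]$, with $\Phi(0)=\prod_vx_v$ and $\Phi(1)=F(G;\beta)$. By \eqref{eq:renewal}, we have $\EE\,z^{\tau(G,v)}=z/(x_v-(x_v-1)g_v(z))$. Hence \eqref{eq:pgf} gives
\[
z\,\frac{\Phi'(z)}{\Phi(z)}
=n-\sum_v\frac{x_v}{z}\,\EE\,z^{\tau(G,v)}
=-\sum_v\frac{(x_v-1)g_v(z)}{x_v-(x_v-1)g_v(z)} .
\]
Divide by $z$ and integrate from $0$ to $1$.
\end{proof}

\begin{lemma}\label{lem:psi}
The function $\Psi(x,g)$ is strictly increasing in $x$. If $0\leq g(z)\leq g^*(z)\leq z^2$ on $[0,1]$, then
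\begin{equation}\label{eq:psi}
\Psi(x,g)-\Psi(x,g^*)\geq\frac{x-1}{x}\int_0^1\big(g^*(z)-g(z)\big)\frac{dz}{z}\geq0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $g(z)\leq z^2$,
\[
\frac{\partial\Psi}{\partial x}
=\frac1x-\int_0^1\frac{g(z)}{(x-(x-1)g(z))^2}\frac{dz}{z}
\geq\frac1x-\int_0^1\frac{z\,dz}{(x-(x-1)z^2)^2}=\frac1{2x}.
\]
For \eqref{eq:psi}, note that the derivative of $y\mapsto (x-1)y/(x-(x-1)y)$ on $[0,1]$ is $x(x-1)/(x-(x-1)y)^2$, which is at least $(x-1)/x$.
\end{proof}

The next lemma expresses the return time to $v$ through the walk in the graph with $v$ removed.

\begin{lemma}\label{lem:clock}
Let $v$ be a nonisolated vertex of a graph $J$. Choose $w\in N_J(v)$ uniformly, and let $U_0=w,U_1,U_2,\ldots$ be the successive ends of the backtracking walk of $J-v$ from $w$. Put $c(u)=\beta/(1+\beta d_J(u))$ for $u\in N_J(v)$, and $c(u)=0$ otherwise. Then, for $k\geq0$,
\begin{equation}\label{eq:clock}
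\PP\big(\sigma(J,v)>k+1\big)
=\EE\Big[\mathbf 1_{\{\tau(J-v,w)>k\}}\prod_{i=0}^{k-1}\big(1-c(U_i)\big)\Big].
\end{equation}
\end{lemma}

\begin{proof}
The first step in $J$ leads to $(v,w)$ with $w$ uniform. The event $\sigma(J,v)>k+1$ says that none of the next $k$ steps chooses $v$ or deletes $w$. After $v$ is dropped from the front of every path, these sequences of $k$ steps are exactly those of the walk in $J-v$ that keep the path nonempty. The probability of such a step from the end $u$ in $J$ is its probability in $J-v$ multiplied by
\[
\frac{1+\beta d_{J-v}(u)}{1+\beta d_J(u)}=1-c(u).
\]
Summing over the sequences gives \eqref{eq:clock}.
\end{proof}

For random variables $X$ and $Y$, write $X\succeq Y$ if $\PP(X>k)\geq\PP(Y>k)$ for all $k$. For a path $\gamma=(v_1,\ldots,v_j)$ in $G$, put
\[
G_\gamma=G-\{v_1,\ldots,v_{j-1}\},\qquad
\tau_\gamma=\tau(G_\gamma,v_j),\qquad
\sigma_\gamma=\sigma(G_\gamma,v_j).
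\]
In $K_{r,r}$, the laws of these variables depend only on $j$. We denote the variables there by $\tau_j^*$ for $1\leq j\leq2r$ and by $\sigma_j^*$ for $1\leq j<2r$.

\begin{lemma}\label{lem:dom}
Let $G$ be triangle-free with minimum degree at least $r$, and let $\gamma$ be a path of $G$ with $j$ vertices, where $1\leq j\leq2r$. Then $\tau_\gamma\succeq\tau_j^*$. If $j<2r$, then $\sigma_\gamma$ is defined and $\sigma_\gamma\succeq\sigma_j^*$.
\end{lemma}

\begin{proof}
Put $r_j=r-\lfloor j/2\rfloor$. No vertex of $G$ is adjacent to two consecutive vertices of $\gamma$. Thus $v_j$ has at most $\lfloor j/2\rfloor$ neighbors among $v_1,\ldots,v_{j-1}$. A neighbor $u$ of $v_j$ in $G_\gamma$ has at most $\lceil j/2\rceil$ neighbors on $\gamma$, and one of them is $v_j$. Therefore
\begin{equation}\label{eq:deg}
d_{G_\gamma}(v_j)\geq r_j,\qquad
d_{G_\gamma}(u)\geq r_{j-1}\quad\text{for }u\in N_{G_\gamma}(v_j).
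\end{equation}
In $K_{r,r}$ both bounds are equalities.

We use downward induction on $j$. For $j=2r$ we have $\tau^*_{2r}=1$, and there is nothing to prove. Let $j<2r$. Then $r_j\geq1$, so $\sigma_\gamma$ is defined. Apply Lemma \ref{lem:clock} with $J=G_\gamma$ and $v=v_j$. For each neighbor $w$ of $v_j$ in $J$, the variable $\tau(J-v_j,w)$ is the lifetime attached to the path $(v_1,\ldots,v_j,w)$. By induction, $\tau(J-v_j,w)\succeq\tau_{j+1}^*$.

The vertices $U_i$ and $U_{i+1}$ are adjacent, so they are not both neighbors of $v_j$. Hence at most $\lceil k/2\rceil$ factors of the product in \eqref{eq:clock} differ from $1$. By \eqref{eq:deg}, each of these factors is at least $1-c_j$, where $c_j=\beta/(1+\beta r_{j-1})<1$. It follows that
\begin{equation}\label{eq:tail}
\PP(\sigma_\gamma>k+1)\geq(1-c_j)^{\lceil k/2\rceil}\,\PP(\tau_{j+1}^*>k).
\end{equation}
In $K_{r,r}$, the vertex $U_i$ is adjacent to $v_j$ exactly when $i$ is even, and then $c(U_i)=c_j$. So the right side of \eqref{eq:tail} equals $\PP(\sigma_j^*>k+1)$. This proves $\sigma_\gamma\succeq\sigma_j^*$.

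Finally, apply \eqref{eq:renewal} to $G_\gamma$. The number $L$ of summands is stochastically increasing in the degree of $v_j$, and this degree is at least $r_j$. Each summand dominates $\sigma_j^*$. Hence $\tau_\gamma\succeq\tau_j^*$.
\end{proof}

In Section 4 we need one result from the literature on matroids.

\begin{lemma}[\cite{Lenz}]\label{lem:lc}
For every graph $G$ and every $k\geq1$, we have $f_k(G)^2\geq f_{k-1}(G)f_{k+1}(G)$.
\end{lemma}

In particular, suppose that $k\geq1$, $f_k(G)>0$ and $\beta=f_{k-1}(G)/f_k(G)$. Then $f_k(G)\beta^k$ is a largest term of $F(G;\beta)$. There are at most $|V(G)|$ nonzero terms, so
\begin{equation}\label{eq:mode}
f_k(G)\beta^k\geq F(G;\beta)/|V(G)|.
\end{equation}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Put $x=1+\beta r$ and $g^*(z)=\EE\,z^{\sigma_1^*}$. Lemma \ref{lem:formula} applied to $K_{r,r}$ gives
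\[
\ln F(K_{r,r};\beta)=2r\,\Psi(x,g^*).
\]
For every $v\in V(G)$ and $0\leq z<1$,
\begin{equation}\label{eq:gdiff}
g^*(z)-g_v(z)=(1-z)\sum_{k\geq0}\Big(\PP(\sigma(G,v)>k)-\PP(\sigma_1^*>k)\Big)z^k .
\end{equation}
All terms of this series are nonnegative, by Lemma \ref{lem:dom} with $j=1$. Since $x_v\geq x$, Lemma \ref{lem:psi} yields
\[
\Psi(x_v,g_v)\geq\Psi(x,g_v)\geq\Psi(x,g^*).
\]
Summing over $v$ proves \eqref{eq:main}. The inequality is strict if some degree exceeds $r$.

Now let $G$ be $r$-regular, and let $v$ lie in a component other than $K_{r,r}$. We claim that there is a path $(v,w,w',w'')$ with $w''\notin N_G(v)$. Suppose not, and fix $w\in N_G(v)$. A vertex $w'\in N_G(w)\setminus\{v\}$ is not adjacent to $v$. So each of its neighbors other than $w$ extends $(v,w,w')$ to a path, and therefore lies in $N_G(v)$. By regularity, $N_G(w')=N_G(v)$. Thus $N_G(v)\cup N_G(w)$ spans a copy of $K_{r,r}$, which must be the component of $v$. This contradiction proves the claim.

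Put $c=\beta/(1+\beta r)$, so that $c<1/2$. Apply \eqref{eq:clock} with $J=G$ and $k=3$. As in the proof of Lemma \ref{lem:dom}, the product is always at least $(1-c)^2$. The event $(U_0,U_1,U_2)=(w,w',w'')$ has probability at least $c^2/r$. On this event the lifetime in $G-v$ exceeds $3$, and the product equals $1-c$. Consequently,
\[
\PP(\sigma(G,v)>4)\geq(1-c)^2\,\PP(\tau_2^*>3)+\frac{c^2}{r}\,c(1-c)
\geq\PP(\sigma_1^*>4)+\frac{c^3}{2r}.
\]
Since $(x-1)/x=rc$, we obtain from \eqref{eq:psi} and \eqref{eq:gdiff} that
\[
\Psi(x,g_v)-\Psi(x,g^*)\geq rc\cdot\frac{c^3}{2r}\int_0^1(1-z)z^3\,dz=\frac{c^4}{40}=\theta(\beta).
\]
Summing over the $s$ such vertices proves \eqref{eq:stab}. Thus equality in \eqref{eq:main} forces every component to be $K_{r,r}$. The converse holds because $F(G;\beta)$ is multiplicative over components.
\end{proof}

Lemma \ref{lem:dom} holds at each vertex separately, so it also gives a local statement about random forests.

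\begin{corollary}
Let $G$ be triangle-free and $r$-regular, and choose $A\in\mathcal F(G)$ with probability proportional to $\beta^{|A|}$. For every vertex $v$, the expected number of vertices in the component of $v$ is at least the corresponding expectation in $K_{r,r}$.
\end{corollary}

\begin{proof}
By \eqref{eq:Z}, at $\mathbf h=\mathbf 0$ we have $\partial_{h_v}Z_G=Z_G$, while $\partial_{h_u}\partial_{h_v}Z_G/Z_G$ is the probability that $u$ and $v$ lie in different components. Differentiating \eqref{eq:pgf} at $z=1$ therefore gives
\[
\EE\,\tau(G,v)=(1+\beta r)\sum_{u\in V(G)}\PP(u\text{ is connected to }v\text{ in }A).
\]
Now use $\tau(G,v)\succeq\tau_1^*$.
\end{proof}

\section{Proof of Theorem \ref{thm:coef}}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:coef}}]
Write $H=H_{r,n}$ and assume that $G\not\cong H$. Both graphs are triangle-free with $rn/2$ edges, so $f_k(G)=f_k(H)=\binom{rn/2}{k}$ for $k\leq3$. Also $f_k(H)=0$ for $k>n-n/(2r)$. It remains to prove that $f_k(G)>f_k(H)$ for $4\leq k\leq n-n/(2r)$.

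Let $G_0$ be the union of the components of $G$ other than $K_{r,r}$, and let $s=|V(G_0)|>0$. Then $2r$ divides $s$. Put $H_0=H_{r,s}$. The graphs $G$ and $H$ arise from $G_0$ and $H_0$ by adding $N=(n-s)/(2r)$ copies of $K_{r,r}$. Set
\[
\eta=\frac1{100(2r)^5},\qquad\theta_0=\theta(\eta/r).
\]

\medskip
\noindent\textbf{Case 1: $k\leq\eta n/2$.}
For a graph $J$ of maximum degree at most $r$, write $\ln F(J;\beta)=\sum_{i\geq1}a_i(J)\beta^i$ near $\beta=0$. The polynomial $F(J;\beta)$ has degree at most $|V(J)|$, and $-ia_i(J)$ is the sum of the $i$th powers of the reciprocals of its zeros. Lemma \ref{lem:zero} therefore gives
\begin{equation}\label{eq:ai}
i\,|a_i(J)|\leq|V(J)|\,(2r)^i .
\end{equation}
Let $b_i=a_i(G)-a_i(H)=a_i(G_0)-a_i(H_0)$. Then $b_1=b_2=b_3=0$, and $|b_i|\leq s(2r)^i$ for $i\geq2$. Letting $\beta\to0$ in \eqref{eq:stab} shows that $b_4\geq s/40$.

For $0\leq t\leq1$, put $\alpha_i(t)=(1-t)a_i(H)+ta_i(G)$ and define $\varphi_j(t)$ by
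\[
\sum_{j\geq0}\varphi_j(t)\beta^j=\exp\Big(\sum_{i\geq1}\alpha_i(t)\beta^i\Big).
\]
Thus $\varphi_0=1$, $\varphi_k(0)=f_k(H)$ and $\varphi_k(1)=f_k(G)$. We claim that
\begin{equation}\label{eq:ratio}
0<\varphi_{j-1}(t)\leq\eta\,\varphi_j(t)\qquad(1\leq j\leq\eta n/2).
\end{equation}
Assume this for all smaller indices. We have $\alpha_1=rn/2\geq n$, and $i|\alpha_i|\leq n(2r)^i$ by \eqref{eq:ai}. Differentiating the generating function in $\beta$ gives
\[
j\varphi_j=\sum_{i=1}^ji\alpha_i\varphi_{j-i}
\geq n\varphi_{j-1}\Big(1-\sum_{i\geq2}(2r)^i\eta^{i-1}\Big)\geq\frac n2\,\varphi_{j-1}.
\]
This proves \eqref{eq:ratio} by induction. Differentiating in $t$ instead, we find
\[
\varphi_k'(t)=\sum_{i=4}^kb_i\varphi_{k-i}(t)
\geq s\,\varphi_{k-4}(t)\Big(\frac1{40}-\sum_{i\geq5}(2r)^i\eta^{i-4}\Big)>0,
\]
because the last sum is at most $1/50$. Hence $f_k(G)>f_k(H)$.

\medskip
\noindent\textbf{Case 2: $k>\eta n/2$ and $\theta_0s>\ln n$.}
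Adjacent vertices of $G$ have disjoint neighborhoods. So every component has at least $2r$ vertices, with equality only for $K_{r,r}$. In particular, $G$ has a forest with $n-n/(2r)$ edges, and $f_k(G)>0$.

Take $\beta=f_{k-1}(G)/f_k(G)$. Counting forests with a marked edge gives $kf_k(G)\leq(rn/2)f_{k-1}(G)$, so $\beta>\eta/r$. The function $\theta$ is increasing. By \eqref{eq:mode} and \eqref{eq:stab},
\[
f_k(G)\beta^k\geq\frac{F(G;\beta)}{n}\geq\frac{e^{\theta_0s}}{n}\,F(H;\beta)>f_k(H)\beta^k .
\]

\medskip
\noindent\textbf{Case 3: $k>\eta n/2$ and $\theta_0s\leq\ln n$.}
This is the only case in which $n$ must be large. Suppose that $f_k(G)\leq f_k(H)$ along a sequence of examples in this case with $n\to\infty$. Then $N\sim n/(2r)$ and $s=o(N)$. After passing to a subsequence, we may assume that
\[
k/N\to\kappa\in(0,2r-1].
\]

Let $M=(2r-1)N$ and $q_j=f_j(H_{r,n-s})$, so that $q_j>0$ exactly for $0\leq j\leq M$. Then
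\begin{equation}\label{eq:conv}
f_k(G)=\sum_{i=0}^sf_i(G_0)\,q_{k-i},\qquad f_k(H)=\sum_{i=0}^sf_i(H_0)\,q_{k-i}.
\end{equation}
For $1\leq j\leq M$, put $\lambda_j=q_{j-1}/q_j$. Let $\mu(\beta)$ be the mean number of edges of a forest $A$ of $K_{r,r}$ chosen with probability proportional to $\beta^{|A|}$. The function $\mu$ is an increasing homeomorphism from $(0,\infty)$ onto $(0,2r-1)$.

Let $X$ be a random variable with $\PP(X=i)$ proportional to $q_i\lambda_j^i$. It is a sum of $N$ independent variables with values in $[0,2r-1]$, each with mean $\mu(\lambda_j)$. By \eqref{eq:mode} and Hoeffding's inequality \cite{Hoeffding},
\[
\frac1n\leq\PP(X=j)\leq2\exp\Big(-\frac{2(j-N\mu(\lambda_j))^2}{N(2r-1)^2}\Big).
\]
Therefore
\begin{equation}\label{eq:mu}
\mu(\lambda_j)=j/N+o(1)\qquad\text{uniformly for }1\leq j\leq M.
\end{equation}

Suppose first that $\kappa<2r-1$, and let $\beta=\mu^{-1}(\kappa)$. By \eqref{eq:mu}, we have $\lambda_j\to\beta$ uniformly for $k-s<j\leq k$. Hence
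\[
q_{k-i}/q_k=\lambda_k\lambda_{k-1}\cdots\lambda_{k-i+1}=\beta^ie^{o(1)s}
\]
uniformly for $0\leq i\leq s$. Now \eqref{eq:conv} and \eqref{eq:stab} give, for large $n$,
\[
\frac{f_k(G)}{f_k(H)}=e^{o(1)s}\,\frac{F(G_0;\beta)}{F(H_0;\beta)}\geq e^{(\theta(\beta)-o(1))s}>1,
\]
which is a contradiction.

Suppose next that $\kappa=2r-1$. Let $\rho_0$ and $\rho_1$ be the largest sizes of forests in $H_0$ and $G_0$, respectively. Then $\rho_0=s-s/(2r)$. Every component of $G_0$ has at least $2r+1$ vertices, so
\[
\rho_1-\rho_0\geq\frac{s}{2r(2r+1)}.
\]
For large $n$ we also have $0\leq k-s<k-\rho_1<k-\rho_0\leq M$. By \eqref{eq:mu},
\[
\Lambda=\min\{\lambda_j:k-s<j\leq M\}\longrightarrow\infty .
\]
In particular, $q_j$ is nonincreasing for $j\geq k-s$ once $n$ is large. Since $H_0$ has $rs/2$ edges, \eqref{eq:conv} gives
\[
f_k(H)\leq2^{rs/2}q_{k-\rho_0},\qquad
f_k(G)\geq q_{k-\rho_1}\geq\Lambda^{s/(2r(2r+1))}\,q_{k-\rho_0}.
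\]
As $q_{k-\rho_0}>0$, we again have $f_k(G)>f_k(H)$ for large $n$. This contradiction finishes the proof.
\end{proof}

\section{Conclusion}

Together with Theorem \ref{thm:upper}, Theorem \ref{thm:main} determines both extremes of the growth rate of spanning forests in triangle-free regular graphs. The lower extreme is attained by $K_{r,r}$ for every edge weight, and for large $n$ it is attained in every coefficient.

Three natural extensions are not proved here. The first is Theorem \ref{thm:coef} for all $n$ divisible by $2r$. The second is a version of \eqref{eq:main} for arbitrary degrees, with the product $\prod_{uv\in E(G)}F(K_{d_G(u),d_G(v)};\beta)^{1/(d_G(u)d_G(v))}$ as the lower bound for $F(G;\beta)$, in the form used in \cite{SSSZ}. The third is the reverse of the inequality in Theorem \ref{thm:sssz} for all $0<q<1$ and $w>0$.

\begin{thebibliography}{99}

\bibitem{BBC} F. Bencs, M. Borb\'enyi, P. Csikv\'ari, Random cluster model on locally tree-like graphs for all non-negative $q,w$, arXiv:2612.19358 (2026).

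\bibitem{BC22} F. Bencs, P. Csikv\'ari, Evaluations of Tutte polynomials of regular graphs, J. Combin. Theory Ser. B 157 (2022) 500--523.

\bibitem{BC23} F. Bencs, P. Csikv\'ari, Upper bound for the number of spanning forests of regular graphs, European J. Combin. 110 (2023) 103677.

\bibitem{BCL} M. Borb\'enyi, P. Csikv\'ari, H. Luo, On the number of forests and connected spanning subgraphs, Graphs Combin. 37 (2021) 2655--2678.

\bibitem{DJP} E. Davies, M. Jenssen, W. Perkins, A proof of the Upper Matching Conjecture for large graphs, J. Combin. Theory Ser. B 151 (2021) 393--416.

\bibitem{DJPR} E. Davies, M. Jenssen, W. Perkins, B. Roberts, Tight bounds on the coefficients of partition functions via stability, J. Combin. Theory Ser. A 160 (2018) 1--30.

\bibitem{GT} D. Galvin, P. Tetali, On weighted graph homomorphisms, in: Graphs, Morphisms and Statistical Physics, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. 63, Amer. Math. Soc., 2004, pp. 97--104.

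\bibitem{Hoeffding} W. Hoeffding, Probability inequalities for sums of bounded random variables, J. Amer. Statist. Assoc. 58 (1963) 13--30.

\bibitem{Kahn} J. Kahn, An entropy approach to the hard-core model on bipartite graphs, Combin. Probab. Comput. 10 (2001) 219--237.

\bibitem{Lenz} M. Lenz, The $f$-vector of a representable-matroid complex is log-concave, Adv. in Appl. Math. 51 (2013) 543--545.

\bibitem{Lyons} R. Lyons, Asymptotic enumeration of spanning trees, Combin. Probab. Comput. 14 (2005) 491--522.

\bibitem{SSSZ} A. Sah, M. Sawhney, D. Stoner, Y. Zhao, A reverse Sidorenko inequality, Invent. Math. 221 (2020) 665--711.

\bibitem{Sokal} A. D. Sokal, Bounds on the complex zeros of (di)chromatic polynomials and Potts-model partition functions, Combin. Probab. Comput. 10 (2001) 21--77.

\bibitem{Wilson} D. B. Wilson, Generating random spanning trees more quickly than the cover time, in: Proc. 28th ACM Symposium on Theory of Computing, 1996, pp. 296--303.

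\bibitem{WLD} T. Wu, S. Lu, X. Dong, A sharp upper bound on the number of spanning forests of regular graphs, arXiv:2610.05722 (2026).

\bibitem{XX} S. Xu, K. Xu, On asymptotic values for the minimum number of spanning forests in simple regular graphs, arXiv:2605.19707 (2026).

\end{thebibliography}

\end{document}
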